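# Maximal accuracy of nonlinear filters: local tracking and a nonlinear Kwakernaak–Sivan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A filter achieves maximal accuracy if its stationary error vanishes with the observation noise. Van Handel showed that invertibility and reconstructibility are necessary for this, and that they are sufficient on countable state spaces but not in general. We prove that, on any Polish state space, maximal accuracy is equivalent to reconstructibility together with a local tracking property. For nonlinear diffusions in normal form with a stationary density, we prove that it is equivalent to detectability together with the absence of positive Lyapunov exponents of the inverse system. This follows from an exact identity relating the limiting error to those exponents. Explicit examples show that, when the top exponent is zero, reconstructibility and the Lyapunov spectrum do not decide the question.

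## 1. The problem and previous results

Let $(X_t)_{t\in\mathbb R}$ be a stationary càdlàg Markov process in a Polish space $E$, with marginal $\pi$ and path shift $\theta_t$. It is observed through
$$dY^\kappa_t=h(X_t)\,dt+\kappa\,dB_t,$$
where $h\in L^1(\pi)$ is vector valued and $B$ is an independent Wiener process. Modulo null sets, put
$$\mathcal X_I=\sigma(X_t:t\in I),\qquad \mathcal Y_I=\sigma(h(X_t):t\in I).$$
Write $\mathcal Y^-=\mathcal Y_{(-\infty,0]}$, $\mathcal Y^+=\mathcal Y_{[0,\infty)}$ and $\mathcal Y=\mathcal Y_{\mathbb R}$.

By [1, Lemma 3.2], the stationary mean square filtering error of $f\in L^2(\pi)$ converges, as $\kappa\to0$, to
$$e(f)=\mathbf E\big|f(X_0)-\mathbf E[f(X_0)\mid\mathcal Y^-]\big|^2 .$$
The filter achieves **maximal accuracy** if $e(f)=0$ for all $f$. The model is **invertible** if $X_t$ is $\sigma(X_0)\vee\mathcal Y_{[0,t]}$-measurable for all $t\ge0$. It is **reconstructible** if
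$$f\in L^1(\pi),\quad \mathbf E[f(X_0)\mid\mathcal Y^-]=0\quad\Longrightarrow\quad f=0 .$$
This is the definition of [1], with $f$ a multiple of the difference of two initial densities.

To my knowledge, the best previous results are the following.

* **General models.** Van Handel [1, Theorem 3.1] proved that maximal accuracy is equivalent to $\mathcal Y^-$-measurability of $X_0$. It is also equivalent to a stronger, mutual-singularity form of reconstructibility. It implies invertibility and reconstructibility. The converse holds for finite and countable $E$, and fails for a linear Gaussian example [1, §4 and §5.1].
* **Linear models.** Kwakernaak and Sivan [2], in the form completed in [1, §5], showed that maximal accuracy means that the transfer function is left invertible and has no zeros in the open right half-plane. The limiting error in the presence of such zeros is studied in [3].
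* **Special nonlinear models.** Zeitouni and Dembo [4] treat a class of diffusions by comparison with a Kalman filter. There are also sufficient conditions for finite-state sources in discrete time [5] and for deterministic dissipative signals [6].

## 2. Results

### 2.1. Arbitrary Markov signals

Fix a compatible metric $\operatorname{dist}$ on $E$. For sequences in $E$ defined for all large $n$, write $x\sim x'$ if the Cesàro averages of $\operatorname{dist}(x_n,x'_n)\wedge1$ tend to zero. This is an equivalence relation.

An **observer** is a sequence $\xi=(\xi_n)_{n\ge0}$ of $E$-valued random variables such that $\xi_n$ is $\mathcal Y_{[0,n]}$-measurable. Call the model **trackable** if there are countably many observers $\xi^1,\xi^2,\dots$ with
$$\mathbf P(X\sim\xi^j\text{ for some }j)=1 .$$
We do not require that a successful index $j$ can be identified from the observations.

**Theorem A.** *The filter achieves maximal accuracy if and only if the model is reconstructible and trackable. If $\theta_1$ is ergodic, trackability is equivalent to the existence of one observer $\xi$ with $\mathbf P(X\sim\xi)>0$.*

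An invertible model with countable $E$ is trackable: run the inverse from each possible initial state. So Theorem A contains the finite and countable cases of [1]. It also identifies what must replace invertibility on a general state space.

### 2.2. Diffusions

Let $X=(U,Z)$, where $U$ and $Z$ take values in finite products of copies of $\mathbb R$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $d$ be the dimension of $Z$. Consider the Itô system
$$
\begin{aligned}
dV_t&=a(U_t,Z_t)\,dt+dW_t,\\
dU_t&=\beta(U_t)\,dt+\sigma(U_t)\,dV_t,\\
dZ_t&=b(U_t,Z_t)\,dt+c(U_t,Z_t)\,dV_t,
\end{aligned}\tag{1}
$$
where $W$ is a vector Wiener process and $V_0=W_0=0$. We assume:

* **(A1)** The coefficients $\beta,\sigma,b,c$ are smooth, with bounded derivatives of every order $\ge1$. Each matrix $\sigma(u)$ is injective.
* **(A2)** $X$ is a stationary Markov solution whose shift flow is ergodic. The function $a$ is Borel, and $\int(|a|^2+\log(1+|z|))\,d\pi<\infty$.
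* **(A3)** $\mathcal Y_{[s,t]}=\sigma(U_r:s\le r\le t)$ for all $s<t$.

Condition (A3) holds if $h$ is an injective function of $u$, or if $U$ consists of the output and some of its time derivatives. Some statements also use:

* **(AC)** The conditional law of $Z_0$ given $U_0$ is almost surely absolutely continuous.

This holds whenever $\pi$ has a density.

The path of $U$ determines $V$. The **inverse system** is the flow $\varphi_t$ of
$$d\zeta_t=b(U_t,\zeta_t)\,dt+c(U_t,\zeta_t)\,dV_t .$$
It is $\mathcal Y_{[0,t]}$-measurable and $Z_t=\varphi_t(Z_0)$, so the model is invertible. With $s_1\ge\dots\ge s_d$ denoting singular values, put
$$\lambda_i=\lim_{t\to\infty}t^{-1}\,\mathbf E\log s_i\big(D\varphi_t(Z_0)\big),\qquad \Lambda=\sum_i\max(\lambda_i,0).$$

Detectability will mean that initial states which cannot be distinguished from future observations have merging trajectories. Precisely, let $\Gamma$ be the conditional law of $(U_t)_{t\ge0}$ given $X_0$. Sample $Z_0'$ from the conditional law of $Z_0$ given $\Gamma$, as a function of $\Gamma$ and of a uniform variable $\vartheta$ independent of $X$. Put $X'_t=(U_t,\varphi_t(Z'_0))$. The model is **detectable** if $\operatorname{dist}(X_t,X'_t)\to0$ in probability as $t\to\infty$. Proposition 3 below gives criteria in terms of the equation.

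**Theorem B (nonlinear Kwakernaak–Sivan theorem).** *Assume (A1)–(A3).*

1. *Under (AC), the filter achieves maximal accuracy if and only if the model is detectable and $\lambda_1\le0$. The "if" part does not need (AC).*
2. *If $\lambda_1<0$, the filter achieves maximal accuracy if and only if the model is reconstructible.*

Let $H_{\rm KS}\ge0$ be the Kolmogorov–Sinai entropy per unit time of the signal relative to the factor $\mathcal Y$ (recalled in §4).

**Theorem C (error identity).** *Under (A1)–(A3) and (AC),*
$$\boxed{\ \tfrac12\,e(a)+H_{\rm KS}=\Lambda .\ }\tag{2}$$
*Without (AC), the inequality $\le$ still holds. If $d=1$ and (AC) holds, then $H_{\rm KS}=0$ and*
$$e(a)=2\Big(\int\big[\partial_zb+(\partial_zc)\,a-\tfrac12|\partial_zc|^2\big]\,d\pi\Big)^{+}.\tag{3}$$

For example, consider the scalar equations
$$dU=(\beta(U)+Z)\,dt+dW,\qquad dZ=b(U,Z)\,dt,\qquad h(u,z)=u .$$
Under the hypotheses above, the limiting filtering error of $Z$ is exactly $2(\int\partial_zb\,d\pi)^+$. The counterexample of [1, §5.1] can be written with $dZ=(2Z-3U)\,dt$ and $a=7u-6z$. There (3) gives the limiting error $1/9$ for $Z$.

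Every stable, controllable, left-invertible linear model has the form (1). Take $u$ to be the state modulo the weakly unobservable subspace, and $z$ a coordinate along that subspace [7, Chapters 7–8]. The $\lambda_i$ are then the real parts of the zeros, while (AC) and detectability are automatic. Thus Theorem B(1) reduces to the Kwakernaak–Sivan criterion, including zeros on the imaginary axis.

Condition (AC) cannot be omitted from the "only if" part, as the solution $Z\equiv0$ of $dZ=Z\,dt$ shows.

### 2.3. The critical case

Choose $v\in\mathbb R^d$ with rationally independent entries and $|v|^2=2d$. Put
$$\nu(z)=d^{-1/2}(\cos z_1,\sin z_1,\dots,\cos z_d,\sin z_d).$$
Let $\mathcal M_d$ be the model on $\mathbb T^{2d}\times\mathbb T^d$ given by
$$dU_t=dW_t,\qquad dZ_t=v\,\big(\nu(Z_t)\cdot dW_t\big),\qquad h(u,z)=(\cos u_i,\sin u_i)_{i\le 2d},$$
with $\pi$ uniform.

**Theorem D.** *The model $\mathcal M_d$ satisfies (A1)–(A3) and (AC), and is reconstructible. Its exponents are $0$, with multiplicity $d-1$, and $-1$. For $k\in\mathbb Z^d$,*
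$$e(e^{ik\cdot z})=\mathbf P(\text{simple random walk on }\mathbb Z^d\text{ started at }k\text{ never visits }0).$$
*Hence $\mathcal M_d$ achieves maximal accuracy exactly when $d\le2$.*

*The independent products $\mathcal M_2\times\mathcal M_2$ and $\mathcal M_3\times\mathcal M_1$ are both invertible and reconstructible, with the same spectrum $(0,0,-1,-1)$. Only the first achieves maximal accuracy.*

In particular, the strict inequality in Theorem B(2) cannot be relaxed.

### 2.4. Origin of the methods

Exponents of a driven subsystem were proposed as a test for synchronization by Pecora and Carroll [8]. Step 1 of §3 is in the spirit of Le Jan's study of the atoms of sample measures [9].

The proof of (2) combines Ruelle's counting argument [10], Mañé's return-time partition [11], and the information formula of Duncan and Kadota–Zakai–Ziv [12]. Its consequence $\lambda_1\le0\Rightarrow e(a)=0$ is a form of the invariance principle of Ledrappier, Crauel and Avila–Viana, surveyed in [13].

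For independent random diffeomorphisms, Pesin's formula is due to Ledrappier and Young [14]. Brown and Rodriguez Hertz [15] recently obtained a Ledrappier–Young-type formula for the Furstenberg entropy of random walks. In (1) the hidden state feeds back into the process that drives the flow, through a function $a$ that need only be measurable. The term $e(a)/2$ in (2) measures this feedback.

## 3. Proof of Theorem A

Suppose $\theta_1$ is ergodic and $\mathbf P(X\sim\xi)>0$. The delayed observers $\xi^j_n=\xi_{n-j}\circ\theta_j$, taken constant for $n<j$, then show that the model is trackable. The converse is immediate. This proves the last assertion.

**Necessity.** Under maximal accuracy, $X_0$ is $\mathcal Y^-$-measurable, so the model is reconstructible. Choose $\mathcal Y_{[-n,0]}$-measurable variables $\eta_n\to X_0$ almost surely. Put $\xi_n=\eta_n\circ\theta_n$ and
$$g_M=\sup_{n\ge M}\operatorname{dist}(X_0,\eta_n)\wedge1 .$$
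The upper Cesàro limit of $\operatorname{dist}(X_n,\xi_n)\wedge1$ is at most the Birkhoff limit of $g_M$. The latter has mean $\mathbf Eg_M$, which tends to $0$ as $M\to\infty$. Hence $X\sim\xi$ almost surely.

**Sufficiency.** For $s\in\mathbb Z$, start the observers at time $s$:
$$\xi^{s,j}_n=\xi^j_{n-s}\circ\theta_s\quad(n\ge s),\qquad J_s=\min\{j:X\sim\xi^{s,j}\}=J_0\circ\theta_s .$$
The variable $J_s$ is finite and $\mathcal X_{[s,\infty)}$-measurable. Since $\sim$ is an equivalence relation, $J_t=\min\{k:\xi^{t,k}\sim\xi^{s,J_s}\}$. Therefore
$$\sigma(J_s)\vee\mathcal Y_{[r,\infty)}=\sigma(J_t)\vee\mathcal Y_{[r,\infty)}\qquad(r\le\min(s,t)).\tag{4}$$

*Step 1: given the future observations, the past observations say nothing about $J_0$.* For a countably valued variable $J$, set
$$\operatorname{col}(J\mid\mathcal G)=\sum_j\mathbf E\big[\mathbf P(J=j\mid\mathcal G)^2\big].$$
This is the expected conditional probability of the value actually taken by $J$. It is therefore the same for two variables that determine each other given $\mathcal G$. By (4) and stationarity, for $s\le0$,
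$$\operatorname{col}(J_0\mid\mathcal Y_{[s,\infty)})=\operatorname{col}(J_s\mid\mathcal Y_{[s,\infty)})=\operatorname{col}(J_0\mid\mathcal Y^+).$$
The difference between the two outer terms is
$$\sum_j\mathbf E\big|\mathbf P(J_0=j\mid\mathcal Y_{[s,\infty)})-\mathbf P(J_0=j\mid\mathcal Y^+)\big|^2 ,$$
so this sum vanishes. Letting $s\to-\infty$ gives
$$\mathbf P(J_0=j\mid\mathcal Y)=\mathbf P(J_0=j\mid\mathcal Y^+)=:p_j .\tag{5}$$

*Step 2: $J_0$ is $\mathcal Y^+$-measurable.* Let $g=1_{\{J_0=j\}}-p_j$, and let $G$ be bounded and $\mathcal Y^+$-measurable. The product $gG$ is $\mathcal X_{[0,\infty)}$-measurable, so the Markov property gives a bounded $f$ with
$$\mathbf E[gG\mid\mathcal X_{(-\infty,0]}]=f(X_0).$$
By (5), $\mathbf E[gG\mid\mathcal Y]=0$, and hence $\mathbf E[f(X_0)\mid\mathcal Y^-]=0$. Reconstructibility gives $f=0$. Since $G$ was arbitrary,
$$\mathbf P(J_0=j\mid\mathcal X_{(-\infty,0]}\vee\mathcal Y)=p_j .$$

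Thus $J_0$ is conditionally independent of $\mathcal X_{(-\infty,0]}$ given $\mathcal Y$. By stationarity, $J_s$ is conditionally independent of $\mathcal X_{(-\infty,s]}$ given $\mathcal Y$, and by (4) so is $J_0$. That is,
$$\mathbf P(J_0=j\mid\mathcal X_{(-\infty,s]}\vee\mathcal Y)=p_j\qquad\text{for every }s .$$
Letting $s\to+\infty$ yields $1_{\{J_0=j\}}=p_j$.

*Step 3: a causal estimator.* Given $\varepsilon>0$, Step 2 provides $T$ and a $\mathcal Y_{[0,T]}$-measurable index $J$ with $\mathbf P(J\ne J_0)<\varepsilon$. For Lipschitz $f:E\to[0,1]$ and $n\ge T$, stationarity and the optimality of conditional expectation give
$$e(f)\le\mathbf E|f(X_n)-f(\xi^J_n)|^2 .$$
Average over $n$. Since $X\sim\xi^J$ on $\{J=J_0\}$, we obtain $e(f)\le\varepsilon$. So $e$ vanishes on bounded Lipschitz functions, and by density on $L^2(\pi)$. ∎

## 4. Preliminaries on the diffusion model

Assume (A1)–(A3). In an ergodic flow, the time-$t_0$ map is ergodic for all but countably many $t_0$. A linear time change, with the Brownian rescaling of $V$ and $W$, multiplies $e(a)$, $H_{\rm KS}$ and the $\lambda_i$ by the same factor. We may therefore assume that $\theta_1$ is ergodic.

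### Entropy

For a countably valued function $\alpha$ of the signal path with $H(\alpha)<\infty$, and an integer $T\ge1$, put
$$H_T(\alpha)=H(\alpha\mid\alpha\circ\theta_T,\alpha\circ\theta_{2T},\dots;\mathcal Y)=\lim_{n\to\infty}\tfrac1nH(\alpha,\dots,\alpha\circ\theta_{(n-1)T}\mid\mathcal Y).$$
By definition, $H_{\rm KS}=\sup_\alpha H_1(\alpha)$.

We use the power rule and the Kolmogorov–Sinai theorem in the following relative form [16]. Suppose $\alpha_N$ is a refining sequence whose $\theta_T$-translates, together with $\mathcal Y$, generate $\mathcal X_{\mathbb R}$. Then
$$H_T(\alpha_N)\to T\,H_{\rm KS}.\tag{6}$$
By invertibility, this applies whenever $\sigma(\alpha_N)\uparrow\sigma(Z_0)$.

### Information and integrability

Since $\sigma(u)$ is injective, $V$ is recovered from $U$ by stochastic integration. Conversely, by strong uniqueness for Lipschitz equations, $(U_0,V)$ determines $U$ and $(X_0,V)$ determines $X$. Put
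$$K_t=1+\|D\varphi_t(Z_0)^{-1}\|+\sup_{|w|\le1}\big(\|D\varphi_t(Z_0+w)\|+\|D^2\varphi_t(Z_0+w)\|\big).$$

**Lemma 1.**

1. *The maps $\varphi_t$ are diffeomorphisms, and $\sup_{t\le T}\mathbf E\log K_t<\infty$ for every $T$.*
2. *The conditional mutual information satisfies $I(Z_0;\mathcal Y_{[0,T]}\mid\mathcal Y^-)=T\,e(a)/2$.*
3. *Under (AC), the law of $Z_0$ given $\mathcal Y_{[0,n]}$ has a Lebesgue density $q_n$, and $n^{-1}\log q_n(Z_0)\to e(a)/2$ in probability.*

*Proof.* For $\sigma(U_0)\subset\mathcal G\subset\mathcal X_{(-\infty,0]}$, let
$$a^{\mathcal G}_t=\mathbf E[a(X_t)\mid\mathcal G\vee\mathcal Y_{[0,t]}].$$
We use the innovation representation and Girsanov's theorem for square integrable drifts [17, Chapter 7]. Given $\mathcal G$, the law of $V|_{[0,T]}$ is absolutely continuous with respect to Wiener measure. Its density, evaluated at $V$, is
$$\exp\Big(\int_0^Ta^{\mathcal G}_t\cdot dV_t-\tfrac12\int_0^T|a^{\mathcal G}_t|^2dt\Big).\tag{7}$$
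If $X_0$ is $\mathcal G$-measurable, then $a^{\mathcal G}_t=a(X_t)$.

Let $\mathbf Q$ be the law under which $X_0$ has law $\pi$ and $V$ is an independent Wiener process. By (7), the law of $(X_0,V|_{[0,t]})$ under $\mathbf P$ has relative entropy $\frac t2\int|a|^2d\pi$ with respect to $\mathbf Q$.

Under $\mathbf Q$, (A1) gives a smooth flow of diffeomorphisms. Its spatial derivatives and inverse Jacobian have moments of all orders, bounded uniformly in the starting point and in $t\le T$ [18, §4.6]. Sobolev embedding on a ball gives $\sup_{t\le T}\mathbf E_{\mathbf Q}K_t<\infty$. The entropy inequality
$$\mathbf E\log K_t\le\tfrac t2\int|a|^2d\pi+\log\mathbf E_{\mathbf Q}K_t$$
proves part 1.

Next apply (7) to $\mathcal G$ and to $\mathcal G\vee\sigma(Z_0)$. By Bayes' formula, the law of $Z_0$ given $\mathcal G\vee\mathcal Y_{[0,T]}$ has a density with respect to its law given $\mathcal G$. The logarithm of this density at $Z_0$ is
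$$\int_0^T\big(a(X_t)-a^{\mathcal G}_t\big)\cdot dW_t+\tfrac12\int_0^T\big|a(X_t)-a^{\mathcal G}_t\big|^2dt .\tag{8}$$
Taking $\mathcal G=\mathcal Y^-$ and then expectations proves part 2.

For part 3, take $\mathcal G=\sigma(U_0)$. The stochastic integral in (8) has variance $O(T)$. By stationarity and martingale convergence,
$$\mathbf E\big|a_t^{\sigma(U_0)}-a_t^{\mathcal Y^-}\big|^2\to0\qquad(t\to\infty).$$
Apply the ergodic theorem to the stationary process $|a(X_t)-a_t^{\mathcal Y^-}|^2$. It follows that (8), divided by $T$, tends to $e(a)/2$ in $L^1$. Finally, the density of $Z_0$ given $U_0$, evaluated at $Z_0$, is almost surely positive and finite. ∎

By part 1 and subadditivity, the $\lambda_i$ exist. By Kingman's theorem, $n^{-1}\log s_i(D\varphi_n(Z_0))\to\lambda_i$ almost surely and in $L^1$.

### Local geometry

Let $f_j$ be the map of the inverse system from time $j$ to time $j+1$, and put $K^{(j)}=K_1\circ\theta_j$. A positive stationary sequence $(r_j)$ is *tempered* if $j^{-1}\log r_j\to0$ almost surely. The sequence $K^{(j)}$ is tempered because $\log K_1$ is integrable.

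**Lemma 2.**

1. *If $\lambda_1<0$, then almost surely $\operatorname{dist}(\varphi_n(z),Z_n)\to0$ for all $z$ in a neighbourhood of $Z_0$.*
2. *If $\lambda_1>0$ and $\delta>0$, there is a tempered sequence $r_j\in(0,1]$ such that the sets*
$$\mathcal B_n=\{z:\operatorname{dist}(\varphi_j(z),Z_j)\le r_j\text{ for }0\le j<n\}$$
*satisfy $\limsup_n n^{-1}\log\operatorname{vol}(\mathcal B_n)\le-\Lambda+\delta$ almost surely.*

*Proof.* Fix a small $\varepsilon\in(0,1/2)$. The Oseledets–Pesin reduction theorem [19, Theorem S.2.10] applies by Lemma 1(1). It gives stationary invertible matrices $C_j$ with the following properties.

* The sequence $\ell_j=\max(1,\|C_j\|,\|C_j^{-1}\|)$ is tempered.
* The matrix $A_j=C_{j+1}Df_j(Z_j)C_j^{-1}$ is block diagonal, with one block for each distinct exponent.
* The block of exponent $\lambda$ has singular values in $[e^{\lambda-\varepsilon},e^{\lambda+\varepsilon}]$.

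Put $r_j=\varepsilon/(K^{(j)}\ell_j\ell_{j+1})$. Lifting to $\mathbb R^d$, define
$$F_j(w)=C_{j+1}\big(f_j(Z_j+C_j^{-1}w)-f_j(Z_j)\big),\qquad D_j=\{w:|C_j^{-1}w|\le r_j\}.$$
Then $F_j(0)=0$, and on the convex set $D_j$,
$$\|DF_j-A_j\|\le\varepsilon,\qquad |F_j|\le1 .\tag{9}$$
Since $K^{(j)}r_j\le1$, the lifted displacements are the shortest ones, also in the torus coordinates. So points of $\mathcal B_n$ correspond to $F$-orbits that stay in $D_0,\dots,D_{n-1}$.

(1) Take $\varepsilon$ with $\gamma=e^{\lambda_1+\varepsilon}+\varepsilon<1$. Then $|F_j(w)|\le\gamma|w|$ on $D_j$, and $D_j$ contains the ball of radius $r_j/\ell_j$. By temperedness, $\inf_{j\ge0}\gamma^{-j}r_j/\ell_j>0$. An orbit starting within this distance of $0$ stays in every $D_j$. Its distance from $Z_j$ in the original coordinates is $O(\ell_j\gamma^j)$, which tends to $0$.

(2) Let $k$ be the number of positive exponents. Write $w=(w',w'')\in\mathbb R^k\times\mathbb R^{d-k}$ accordingly, and let $\mathcal C=\{|w''|\le|w'|\}$. Take $\varepsilon$ so small that
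$$e^{\lambda_k-\varepsilon}-2\varepsilon>e^\varepsilon+2\varepsilon,\qquad(1-2\varepsilon)^ke^{-k\varepsilon}\ge e^{-\delta}.$$

Let $M$ be any matrix with $\|M-A_j\|\le\varepsilon$. By the first inequality, $M$ maps $\mathcal C\setminus\{0\}$ into itself. A $k$-plane in $\mathcal C$ is a graph over $\mathbb R^k$. On such a plane, the map induced by $M$ on first components differs from the expanding block of $A_j$ by at most $2\varepsilon$ in norm. That block has all singular values at least $1$. So the induced determinant has modulus at least
$$(1-2\varepsilon)^ke^{\Lambda-k\varepsilon}\ge e^{\Lambda-\delta}.$$

Fix $w''$, and consider the slice of those $w'$ for which $(w',w'')$ represents a point of $\mathcal B_n$. Let $\Psi(w')$ be the first component of $F_{n-1}\circ\dots\circ F_0(w',w'')$.

For $w,\tilde w\in D_j$, convexity and (9) give $F_j(w)-F_j(\tilde w)=M(w-\tilde w)$ with $\|M-A_j\|\le\varepsilon$. Invariance of $\mathcal C\setminus\{0\}$ therefore makes $\Psi$ injective on the slice. Its Jacobian there is at least $e^{n(\Lambda-\delta)}$, and its image lies in the unit ball by (9). By the change of variables formula, the slice has volume at most $2^ke^{-n(\Lambda-\delta)}$.

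Integrate over $w''$, which ranges over a bounded set independent of $n$, and multiply by $|\det C_0^{-1}|$. This gives the claim. ∎

## 5. Proof of Theorem C

Let $[z]_N$ be the cube containing $z$ in the dyadic grid of side $2\pi2^{-N}$. The logarithmic moment in (A2) gives $H([Z_0]_N)<\infty$.

### The upper bound

Fix an integer $T\ge1$. Put $\alpha=[Z_0]_N$, $\alpha'=[Z_T]_N$ and $\mathcal G=\mathcal Y_{(-\infty,T]}$. By stationarity, $H(\alpha'\mid\mathcal G)=H(\alpha\mid\mathcal Y^-)$. Expanding $H(\alpha,\alpha'\mid\mathcal G)$ by the chain rule in both orders therefore gives
$$I(\alpha;\mathcal Y_{[0,T]}\mid\mathcal Y^-)+H(\alpha\mid\alpha',\mathcal G)=H(\alpha'\mid\alpha,\mathcal G).\tag{10}$$
As $N\to\infty$, the first term increases to $Te(a)/2$, by Lemma 1(2). The second is at least $H_T(\alpha)$, which tends to $TH_{\rm KS}$ by (6).

The right side of (10) is at most $\mathbf E\log n_N$, where $n_N$ is the number of level-$N$ cubes that meet $\varphi_T([Z_0]_N)$. Once the cubes have diameter at most $1$, we have $n_N\le CK_T^d$, with $C$ depending only on $d$. Taylor's formula gives, after enlarging $C$,
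$$\limsup_{N\to\infty}n_N\le C\prod_i\max\big(1,s_i(D\varphi_T(Z_0))\big).$$
By the reverse Fatou lemma,
$$T\big(\tfrac12e(a)+H_{\rm KS}\big)\le\log C+\sum_i\mathbf E\log^+s_i(D\varphi_T(Z_0)).$$
Divide by $T$ and let $T\to\infty$. This proves $\frac12e(a)+H_{\rm KS}\le\Lambda$. In particular, $H_{\rm KS}$ is finite.

### The lower bound under (AC)

We may assume $\Lambda>0$. Fix $\delta>0$, put $p=\delta/(H_{\rm KS}+2\delta)$, and take $r_j$ and $\mathcal B_n$ from Lemma 2(2).

*A finite-entropy code for the orbit.* By temperedness, there is $\eta\in(0,1]$ such that
$$G=\{r_j\ge\eta e^{-j}\text{ for all }j\ge0\}$$
has probability greater than $1-p/2$. On $G$, let $\tau\ge1$ be the first return time to $G$ under $\theta_1$, and put
$$R=\eta\prod_{0\le j<\tau}\big(eK^{(j)}\big)^{-1}.$$
Let $N\ge0$ be the least level at which cubes have diameter at most $R$. Kac's formula gives
$$\mathbf E[1_G\log(1/R)]\le\log(1/\eta)+1+\mathbf E\log K_1<\infty,$$
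so $\mathbf E[1_GN]<\infty$.

Let $\alpha$ be the cube $[Z_0]_N$ on $G$, and the symbol $*$ off $G$. Then
$$H(\alpha)\le\log2+H(1_GN)+H([Z_0]_0)+d\,\mathbf E[1_GN]\log2<\infty .$$
On $G$, for $z\in[Z_0]_N$, induction on $j$ gives
$$\operatorname{dist}(\varphi_j(z),Z_j)\le R\prod_{i<j}K^{(i)}\le\eta e^{-j}\le r_j\qquad(0\le j<\tau).\tag{11}$$

Let $\alpha^n=(\alpha\circ\theta_j)_{0\le j<n}$. For each possible word $w$ of length $n$, define the $\mathcal Y_{[0,n]}$-measurable random set
$$S(w)=\{z:\varphi_j(z)\in w_j\text{ whenever }w_j\ne*\}.$$
Always $Z_0\in S(\alpha^n)$. Applying (11) at the successive visits to $G$ shows that
$$S(\alpha^n)\subset\mathcal B_n\quad\text{on }G.\tag{12}$$

*The entropy of the code.* Expand $H(\alpha^n\mid\mathcal Y_{[0,n]})$ by the chain rule, conditioning each letter on the later ones. For fixed $k$, all but $2k$ of the terms are at most
$$H(\alpha\mid\alpha\circ\theta_1,\dots,\alpha\circ\theta_k;\mathcal Y_{[-k,k]}),$$
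and the others are at most $H(\alpha)$. As $k\to\infty$, the displayed quantity decreases to $H_1(\alpha)\le H_{\rm KS}$. Hence, for large $n$,
$$H(\alpha^n\mid\mathcal Y_{[0,n]})\le n(H_{\rm KS}+\delta).$$
Write $P_n(w)=\mathbf P(\alpha^n=w\mid\mathcal Y_{[0,n]})$. Markov's inequality for $-\log P_n(\alpha^n)$ gives
$$\mathbf P\big(P_n(\alpha^n)\ge e^{-n(H_{\rm KS}+2\delta)}\big)\ge p .\tag{13}$$

*Counting.* Let $\Omega_n$ be the event on which
$$P_n(\alpha^n)\ge e^{-n(H_{\rm KS}+2\delta)},\qquad \operatorname{vol}S(\alpha^n)\le e^{-n(\Lambda-2\delta)},\qquad q_n(Z_0)\le e^{n(e(a)/2+\delta)} .$$
By (12), (13), Lemma 2(2) and Lemma 1(3), $\liminf_n\mathbf P(\Omega_n)\ge p/2$.

Now condition on $\mathcal Y_{[0,n]}$. At most $e^{n(H_{\rm KS}+2\delta)}$ words satisfy the first two inequalities. The union of their sets $S(w)$ has volume at most $e^{n(H_{\rm KS}-\Lambda+4\delta)}$. On $\Omega_n$, the point $Z_0$ lies in the part of this union where its conditional density $q_n$ is at most $e^{n(e(a)/2+\delta)}$. Consequently
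$$\mathbf P(\Omega_n)\le\exp\Big(n\big(\tfrac12e(a)+H_{\rm KS}-\Lambda+5\delta\big)\Big).$$
The two bounds on $\mathbf P(\Omega_n)$ force $\Lambda\le\frac12e(a)+H_{\rm KS}+5\delta$. Letting $\delta\to0$ proves (2).

### The case $d=1$

Let $\alpha$ record which of $k$ intervals partitioning the line or circle contains $Z_0$. The $\varphi_j$ are homeomorphisms, so given $\mathcal Y$ the word $\alpha^n$ takes at most $nk$ values. Thus $H_1(\alpha)=0$, and (6) gives $H_{\rm KS}=0$.

By Itô's formula,
$$d\log D\varphi_t(Z_0)=\big(\partial_zb-\tfrac12|\partial_zc|^2\big)(X_t)\,dt+\partial_zc(X_t)\,dV_t .$$
Taking expectations identifies $\lambda_1$ with the integral in (3). ∎

## 6. Proof of Theorem B

Given $\Gamma$, the three variables $Z_0$, $Z'_0$ and $(U_t)_{t\ge0}$ are independent, and the first two have the same law. Hence
$$(X_t,X'_t)_{t\ge0}\ \text{ has the same law as }\ (X'_t,X_t)_{t\ge0}.\tag{14}$$

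**Part 1, necessity.** Under maximal accuracy, $e(a)=0$. Also $\mathcal X_{\mathbb R}=\mathcal Y$, so $H_{\rm KS}=0$. By (2), $\Lambda=0$, that is, $\lambda_1\le0$.

As in §3, there are $\mathcal Y_{[0,t]}$-measurable variables $\xi_t$ with $\operatorname{dist}(X_t,\xi_t)\to0$ in probability. The processes $X$ and $X'$ have the same component $U$. So (14) gives $\operatorname{dist}(X'_t,\xi_t)\to0$ in probability as well, and the model is detectable.

**Part 1, sufficiency.** If $\lambda_1\le0$, the upper bound in Theorem C gives $e(a)=0$. By Lemma 1(2), $X_0$ and $\mathcal Y^+$ are then conditionally independent given $\mathcal Y^-$. With the Markov property, this gives
$$\Gamma=\mathbf P\big((U_t)_{t\ge0}\in\cdot\mid\sigma(X_0)\vee\mathcal Y^-\big)=\mathbf P\big((U_t)_{t\ge0}\in\cdot\mid\mathcal Y^-\big).$$
So $\Gamma$ is $\mathcal Y^-$-measurable, and $X'_t$ is $\mathcal Y_{(-\infty,t]}\vee\sigma(\vartheta)$-measurable. Since $\vartheta$ is independent of $X$, every bounded Lipschitz $f$ satisfies
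$$e(f)\le\mathbf E|f(X_t)-f(X'_t)|^2 .$$
By detectability the right side tends to zero. Maximal accuracy follows by density.

**Part 2.** Let $(z_j)$ be a dense sequence. By Lemma 2(1), the observers $\xi^j_n=(U_n,\varphi_n(z_j))$, $n\ge1$, make the model trackable. Apply Theorem A. ∎

### Checking detectability

For smooth $f$, write Itô's formula for (1) as
$$df(X_t)=L_0f(X_t)\,dt+\sum_{i\ge1}L_if(X_t)\,dV^i_t .$$
The differential operators $L_0,L_1,\dots$ involve only $\beta,\sigma,b,c$.

**Proposition 3.** *The model is detectable in either of the following cases.*

1. *Any two solutions of (1) with the same $W$ and the same $U$ merge in probability. This includes all stable linear models.*
2. *The function $a$ is smooth, and for each $u$ the functions $L_{i_1}\cdots L_{i_r}a(u,\cdot)$, with $r\ge0$ and $i_1,\dots,i_r\ge0$, separate points.*

*Proof.* In the filtration $\sigma(X_0,X'_0)\vee\mathcal Y_{[0,t]}$, the process $V-\int a(X)\,dt$ is a Wiener process. By (14), so is $V-\int a(X')\,dt$. Uniqueness of the semimartingale decomposition gives $a(X_t)=a(X'_t)$ for almost every $t$. Thus $X$ and $X'$ solve (1) with the same $W$ and the same $U$, which proves case 1.

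In case 2, consider the smooth functions $f$ such that almost surely $f(X_t)=f(X'_t)$ for all $t\ge0$. This class contains the components of $a$. By Itô's formula and the same uniqueness, it is closed under every $L_i$. Evaluating at $t=0$ gives $X_0=X'_0$. ∎

## 7. Proof of Theorem D

**Stationarity and mixing.** Since $|\nu|=1$, the process $W^\parallel=\int\nu(Z)\cdot dW$ is a Wiener process independent of $X_0$, and $Z_t=Z_0+vW^\parallel_t$. Suppose $X_0$ is uniform. Then $Z_t$ is uniform, and $U_t=U_0+W_t$ is uniform and independent of $(Z,W)$. So $\pi$ is invariant.

Let $\chi=e^{i(l\cdot u+k\cdot z)}$ be a nontrivial character. If $l=0$, then
$$\mathbf E[\chi(X_t)\mid X_0]=e^{-t(k\cdot v)^2/2}\chi(X_0)\to0 .$$
In particular, $Z$ is ergodic.

If $l\ne0$, complete $\nu(Z)$ to an orthonormal frame. The remaining components of $W$ in this frame form a Wiener process independent of $(X_0,W^\parallel)$. Given $(X_0,W^\parallel)$, the variable $l\cdot W_t$ is therefore Gaussian, with variance
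$$\Sigma_t=\int_0^t\big(|l|^2-(l\cdot\nu(Z_s))^2\big)\,ds .$$
By ergodicity of $Z$, $\Sigma_t/t\to|l|^2(1-\frac1{2d})>0$. Hence
$$|\mathbf E[\chi(X_t)\mid X_0]|\le\mathbf E[e^{-\Sigma_t/2}\mid X_0]\to0 .$$
Thus $X$ is mixing, and so are independent products of these models. The other parts of (A1)–(A3) and (AC) are clear.

**Exponents.** On the universal cover, $\varphi_t(z)-z\in\mathbb Rv$. So $D\varphi_t$ preserves $\mathbb Rv$ and acts as the identity on $\mathbb R^d/\mathbb Rv$. Its multiplier $J_t$ on $\mathbb Rv$ satisfies
$$dJ_t=J_t\,\big((v\cdot\nabla)\nu\big)(Z_t)\cdot dW_t,\qquad|(v\cdot\nabla)\nu|^2=|v|^2/d=2 .$$
Hence $t^{-1}\log J_t\to-1$. The spectrum of a block triangular cocycle is the union of the spectra of its diagonal blocks, which gives the stated exponents.

**The error.** Put
$$\mu_k(t)=\mathbf E\big|\mathbf E[e^{ik\cdot Z_t}\mid\mathcal Y_{[0,t]}]\big|^2 .$$
By stationarity and martingale convergence, $\mu_k(t)$ increases to $\mu_k:=1-e(e^{ik\cdot z})$.

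In this model $Z_0$ is independent of $\mathcal Y_{[0,t]}$. Let $\tilde Z_0$ be an independent uniform point, and put $\Delta_t=\varphi_t(Z_0)-\varphi_t(\tilde Z_0)$. Then $\mu_k(t)=\mathbf Ee^{ik\cdot\Delta_t}$. Since
$$|\nu(z)-\nu(\tilde z)|^2=2-\frac2d\sum_i\cos(z_i-\tilde z_i),$$
Itô's formula gives
$$\frac{d\mu_k(t)}{dt}=(k\cdot v)^2\Big(\frac1{2d}\sum_{|k'-k|=1}\mu_{k'}(t)-\mu_k(t)\Big).\tag{15}$$
Here $\mu_0(t)=1$, and $k\cdot v\ne0$ for $k\ne0$.

Let $g_k$ be the probability that simple random walk started at $k$ visits $0$. We show that $\mu=g$.

* By (15) and monotonicity in $t$, the function $k\mapsto\mu_k(t)$ is subharmonic off $0$. It vanishes at infinity by the Riemann–Lebesgue lemma, because $\varphi_t$ is a diffeomorphism and so $\Delta_t$ has a density. The maximum principle gives $\mu_k(t)\le g_k$.
* As $t\to\infty$, the right side of (15) converges. Its limit is zero because $\mu_k(t)$ is bounded. Thus $\mu$ is nonnegative, harmonic off $0$, and equal to $1$ at $0$. Since $g$ is the smallest such function, $\mu_k\ge g_k$.

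This proves the error formula. By Pólya's recurrence theorem, maximal accuracy holds exactly when $d\le2$.

**Reconstructibility.** Consider the closed subspace
$$\mathcal N=\{f\in L^1(\pi;\mathbb C):\mathbf E[f(X_0)\mid\mathcal Y^-]=0\}.$$
Given a point $(u_*,z_*)$ of the torus, choose an orthogonal matrix $O$ with $\nu(z+z_*)=O\nu(z)$ for all $z$. The variable $U_0$ is uniform and independent of the two-sided process $(Z,W)$. Hence
$$(U_0+u_*+OW_t,\ Z_t+z_*)_{t\in\mathbb R}$$
has the same law as $X$, and it has the same past observation field $\mathcal Y^-$. So $\mathcal N$ is translation invariant.

If $\mathcal N\ne\{0\}$, convolution with a suitable character shows that $\mathcal N$ contains some $e^{i(l\cdot u+k\cdot z)}$. As $U_0$ is $\mathcal Y^-$-measurable, this forces $\mu_k=0$. That contradicts $\mu_k=g_k>0$.

**Products.** For an independent product, the spectra are concatenated and the quantities $\mu_k$ multiply. They remain positive, so the same translation argument proves reconstructibility. They all equal $1$ for $\mathcal M_2\times\mathcal M_2$, but not for $\mathcal M_3\times\mathcal M_1$. ∎
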